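\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\st}{st}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sharp thresholds for characteristic dependence]{Sharp thresholds for characteristic dependence of random monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

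\begin{document}

\begin{abstract}
For which $p$ do the Betti numbers of the Stanley--Reisner ideal of the random flag complex $\Delta(n,p)$ depend on the field? Booms, Erman and Yang proved dependence for $n^{-1/6}\ll p\leq 1-\epsilon$. We find the full range. Dependence begins at $np^2=2.7538\ldots$, the Linial--Peled constant, and ends at $n(1-p)=1$. Both thresholds are sharp, and they are the same for every prime. Outside this range, the Betti numbers agree over all fields at once with high probability.
\end{abstract}

\maketitle

\section{Introduction}

A monomial ideal makes sense over every field, but its Betti numbers can change with the characteristic. Booms, Erman and Yang~\cite{BEY} proposed measuring how often this happens in a random model. Let $\Delta\sim\Delta(n,p)$ be the clique complex of the random graph $G(n,p)$. By the Betti table of $\Delta$ we mean that of its Stanley--Reisner ideal. As in~\cite{BEY}, the table \textbf{has $\ell$-torsion} if it is not the same over $\F_\ell$ and over $\Q$. The following combines Questions~1.2 and~7.3 of that paper.

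\begin{question}\label{q:main}
For which $p=p(n)$ is the Betti table of $\Delta\sim\Delta(n,p)$ likely to depend on the characteristic? For which $p$ is it likely to have $\ell$-torsion, for a given prime $\ell$?
\end{question}

The main theorem of~\cite{BEY} gives $\ell$-torsion with high probability, for each fixed $\ell$, when $n^{-1/6}\ll p\leq 1-\epsilon$. For $\ell=2$ the lower bound is improved there to $n^{-11/30}$. We answer Question~\ref{q:main} at both ends of the range. Let $x_*=2.1491\ldots$ be the positive root of $(3-x)\eu^{x}=3+2x$, and put
\[
c_*=\frac{x_*}{(1-\eu^{-x_*})^2}=2.7538\ldots.
\]

\begin{theorem}\label{thm:main}
Let $\Delta\sim\Delta(n,p)$, fix $0<\epsilon<c_*$, and let $\omega=\omega(n)\to\infty$.
\begin{enumerate}
\item Fix a prime $\ell$. If
\[
\sqrt{\frac{c_*+\epsilon}{n}}\ \leq\ p\ \leq\ 1-\frac1n-\frac{\omega}{n^{4/3}},
\]
then with high probability the Betti table of $\Delta$ has $\ell$-torsion.
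\item If
\[
p\leq\sqrt{\frac{c_*-\epsilon}{n}}\qquad\text{or}\qquad p\geq 1-\frac1n+\frac{\omega}{n^{4/3}},
\]
then with high probability the Betti table of $\Delta$ is the same over every field.
\end{enumerate}
\end{theorem}

In particular $n^{-11/30}$ is not the threshold for $2$-torsion, which answers the first part of~\cite[Question~5.3]{BEY}. The theorem also corrects a comment following~\cite[Question~7.3]{BEY}, where a result of Costa, Farber and Horak~\cite{CFH} is said to exclude odd torsion for $p\ll n^{-1/3-\epsilon}$. That result concerns fundamental groups, and a torsion-free group can have torsion in its abelianization.

By Hochster's formula, the problem is to decide whether some induced subcomplex of $\Delta$ has torsion in its homology. The proof in~\cite{BEY} finds a copy of one fixed complex. Near $np^2=c_*$ we work instead with subcomplexes on a positive fraction of the vertices. We first show that a connected $2$-cycle either has bounded size or uses a positive fraction of all the edges. Above $c_*$, the large cycles therefore form a linear code of large minimum distance. We use this code to show that deleting $O(\sqrt n)$ random edges has a fair chance of producing $\ell$-torsion in an induced subcomplex. On the other hand, for most $n$, so small a change is very unlikely to create a property that is preserved by adding vertices. So the torsion was already there. Below $c_*$, we compare the effect of adding a vertex with that of adding an edge, and conclude that there are no large cycles over any field. The threshold near $p=1$ comes from the phase transition of the complementary graph.

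The constant $c_*$ first arose in the Linial--Meshulam model. Aronshtam and Linial~\cite{AL} showed that second homology is present above it, and Linial and Peled~\cite{LP} showed that this is sharp in characteristic zero. Kanazawa~\cite{Kan} proved the corresponding law of large numbers for the real Betti numbers of $\Delta(n,p)$, and we use his theorem. A burst of torsion near this point was observed experimentally in the Linial--Meshulam model~\cite{KLNP}. For flag complexes, Malen~\cite{Mal} proved collapsibility to a graph for $p\leq n^{-1/2-\epsilon}$, and Newman~\cite{New} extended this, apart from octahedra, to $p=c/\sqrt n$ with $c<1/64$. Newman singles out the counting of cores as the main obstacle to going further, and Proposition~\ref{prop:cores} supplies such a count. Other features of these random Betti tables are studied in~\cite{EY,DN}, and small flag complexes with prescribed torsion are constructed in~\cite{JXLL}. We credit borrowed techniques where they are used.

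\subsection{Consequences for the heuristic on asymptotic syzygies}
Building on~\cite{EY}, the authors of~\cite{BEY} treat the range $n^{-1/(r-1)}\ll p\ll n^{-1/r}$ as a model for high degree embeddings of an $r$-dimensional variety. Their theorem covers $r\geq7$, which led them to conjecture characteristic dependence for high Veronese embeddings of $\mathbb P^r$ when $r\geq 7$. By Theorem~\ref{thm:main}, the model has $\ell$-torsion for each $\ell$ when $r\geq3$, and has no torsion when $r=2$. The same heuristic thus points to $r\geq 3$. We prove nothing about Veronese embeddings here.

\smallskip

Section~\ref{sec:background} fixes notation and collects known results. In \S\ref{sec:cores} we prove the gap in the sizes of cycles. We produce torsion above $c_*$ in \S\ref{sec:above} and exclude it below $c_*$ in \S\ref{sec:below}. Section~\ref{sec:dense} treats $p\to1$. We deduce Theorem~\ref{thm:main} in \S\ref{sec:proof} and list open questions in \S\ref{sec:questions}.

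\section{Background and Notation}\label{sec:background}

\subsection{Torsion and cycles}
We use Hochster's formula only through the following consequence; see~\cite[Fact~2.3]{BEY}.

\begin{fact}\label{fact:hochster}
The Betti table of $\Delta$ has $\ell$-torsion exactly when the integral homology of some induced subcomplex of $\Delta$ has $\ell$-torsion.
\end{fact}

For a graph $G$, let $\Delta(G)$ be its clique complex, $f_2(G)$ its number of triangles, $G[S]$ the subgraph induced on $S$, and $N_G(x)$ the set of neighbors of $x$. A \textbf{$2$-cycle} of $G$ is an element of the kernel of the boundary map $\partial_2$ of $\Delta(G)$. Its \textbf{support} is the graph formed by the edges of the triangles with nonzero coefficient. Let $Z_\ell(G)$ be the space of $2$-cycles over $\F_\ell$, let $z_\ell(G)$ be its dimension, and let $z_0(G)$ be the corresponding dimension over $\Q$.

The torsion subgroup of $H_i(\Delta(G))$ is that of the cokernel of $\partial_{i+1}$. By the Smith normal form, $z_\ell(G)-z_0(G)$ counts the nonzero invariant factors of $\partial_2$ that are divisible by $\ell$. Hence $H_1(\Delta(G))$ has $\ell$-torsion if and only if $z_\ell(G)>z_0(G)$, that is, if and only if some $2$-cycle over $\F_\ell$ does not lift to an integral one. The product of the nonzero invariant factors divides a nonzero minor of $\partial_2$, so it is at most $3^{f_2(G)/2}$ by Hadamard's inequality. Thus
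\begin{equation}\label{eq:hadamard}
\sum_{\ell\text{ prime}}\bigl(z_\ell(G)-z_0(G)\bigr)\log\ell\leq f_2(G).
\end{equation}

\begin{defn}
A \textbf{core} is a nonempty graph without isolated vertices in which every edge lies in at least two triangles, and any two edges are joined by a chain of triangles with consecutive triangles sharing an edge.
\end{defn}

The support of a $2$-cycle is a union of cores.

\subsection{The constant $c_*$}
If $J$ is a Poisson variable with mean $x$, then
\[
\psi(x):=\E\bigl[(J-3)\mathbf 1_{J\geq2}\bigr]=x-3+(3+2x)\eu^{-x}.
\]
The function $x^{-2}\eu^x\psi(x)=\sum_{j\geq2}(j-3)x^{j-2}/j!$ is strictly increasing for $x>0$. So $\psi\leq0$ on $[0,x_*]$ and $\psi>0$ on $(x_*,\infty)$. For $c>0$, let $x(c)$ be the largest solution of $x=c(1-\eu^{-x})^2$. It is the decreasing limit of the sequence
\begin{equation}\label{eq:xk}
x_1=c,\qquad x_{k+1}=c(1-\eu^{-x_k})^2.
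\end{equation}
Since $x/(1-\eu^{-x})^2$ increases on $[x_*,\infty)$, we have $x(c)<x_*$ for $c<c_*$ and $x(c)>x_*$ for $c>c_*$.

\subsection{Random flag complexes with $p$ of order $n^{-1/2}$}
An event holds \textbf{with high probability} if its probability tends to $1$. We write $a_+=\max(a,0)$. The next statement is~\cite[Theorem~1.3]{Kan} for the first Betti number $b_1$, rewritten using $z_0(G)=f_2(G)-|E(G)|+b_1(\Delta(G))+O(n)$.

\begin{theorem}[Kanazawa]\label{thm:kanazawa}
If $c>c_*$ and $G\sim G(n,\sqrt{c/n})$, then $z_0(G)/n^{3/2}$ converges in probability to $\sqrt c\,\psi(x(c))/6>0$.
\end{theorem}

The \textbf{$k$-neighborhood} of an edge $e$ is built in $k$ stages, starting from $e$, which has depth $0$. At stage $j$, for each edge of depth $j-1$, we add all triangles on it that were not added at an earlier stage. These are its \textbf{children}, and their new edges have depth $j$. The neighborhood is a \textbf{tree} if each added triangle has its own new vertex. In that case an edge of depth less than $k$ lies only in its children and, unless it is $e$, in one parent triangle. We need the standard local limit; see~\cite[\S4]{Kan}.

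\begin{fact}\label{fact:local}
Let $np^2\to c>0$, fix $k$, and condition $G(n,p)$ on containing a given edge. With high probability its $k$-neighborhood is a tree. This tree converges in law to the one in which the edges of depth less than $k$ have independent Poisson numbers of children with mean $c$.
\end{fact}

Call a graph $G$ with vertices in $[n]$ \textbf{typical} if it has the following properties, all of which pass to subgraphs.
\begin{enumerate}
\item[(T1)] All degrees are at most $2\sqrt n$, and each edge lies in at most $D:=\lceil 3\log n/\log\log n\rceil$ triangles.
\item[(T2)] For each vertex $x$, every $S\subset N_G(x)$ spans at most $12|S|$ edges.
\item[(T3)] Every vertex set $U$ spans at most $12|U|(|U|/\sqrt n+\log n)$ edges.
\end{enumerate}

\begin{lemma}\label{lem:typical}
If $np^2\leq3$, then $G(n,p)$ is typical with high probability.
\end{lemma}

\begin{proof}
We may take $np^2=3$. Property (T1) follows from Chernoff's bound and from $n^23^D/D!\to0$. The expected number of violations of (T2) with $|S|=s$ is at most
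\[
n\Bigl(\frac{\eu np}{s}\Bigr)^s\Bigl(\frac{\eu sp}{24}\Bigr)^{12s}\leq n\Bigl(\frac{s}{4\sqrt n}\Bigr)^{11s},
\]
and the sum over $1\leq s\leq2\sqrt n$ tends to $0$. A given set of size $u$ spans more than $a=12u(u/\sqrt n+\log n)$ edges with probability at most $(\eu u^2p/2a)^a\leq\eu^{-a}\leq n^{-12u}$, which gives (T3).
\end{proof}

\section{A gap in the sizes of cores}\label{sec:cores}

Both sides of the threshold at $c_*$ rest on the following result. Its analogue for the Linial--Meshulam model is due to Aronshtam, Linial, {\L}uczak and Meshulam~\cite{ALLM}.

\begin{proposition}\label{prop:cores}
There are constants $\delta>0$ and $M$ such that, if $np^2\leq3$, the following holds with high probability. Every core contained in $G(n,p)$ is either \textbf{small}, with at most $M$ edges, or \textbf{large}, with at least $\delta n^{3/2}$ edges. Moreover, there are at most $n^{3/2}/\log n$ small cores.
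\end{proposition}

We count cores by exploring them one triangle at a time. Let $H$ be a typical core with vertices in $[n]$ and with $m\leq n^{3/2}$ edges. Put $\eta=(m/n^{3/2})^{1/8}$, so that $\eta\leq 1$ and $\eta^2\sqrt n\geq n^{1/8}$. Call a vertex of $[n]$ \textbf{heavy} if its degree in $H$ exceeds $\eta\sqrt n$, and \textbf{light} otherwise. By (T3), the set $U$ of heavy vertices satisfies
\begin{equation}\label{eq:heavy}
|U|\leq\frac{2m}{\eta\sqrt n}=2\eta^7n,\qquad |E(H[U])|=O(\eta m).
\end{equation}
All implied constants in this section are absolute.

At the start, one edge of $H$ is \textbf{known}. A triple in $[n]$ that has not yet been tested has
\begin{itemize}
\item type 1 if it contains exactly two known edges, and they meet at a light vertex;
\item type 2 if it contains exactly two known edges, and they meet at a heavy vertex;
\item type 3 if it contains exactly one known edge.
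\end{itemize}
We repeatedly test the lexicographically first triple of the lowest available type. If it is a triangle of $H$, all its edges become known, and we call the test a \textbf{step}. Since $H$ is a core, every edge is eventually known.

A test of type 2 is \textbf{ordinary} if both ends of the missing edge are light. A test of type 3 is \textbf{ordinary} if the known edge has a light end and the third vertex is light. All other tests, including those of type 1, are \textbf{special}.

\begin{lemma}\label{lem:special}
At least $\kappa m$ steps are special, where $\kappa=1/4000$.
\end{lemma}

\begin{proof}
Let $s$ be the number of special steps and $a$ the number of ordinary steps of type 3. Call a known edge \emph{open} if both its ends are light and it lies in at most one triangle of known edges. No edge is open at the end.

Divide the steps into rounds, each consisting of a step of type 2 or 3 and the $b\geq0$ steps of type 1 that follow it. Suppose that $xy$ is open at the start of a round but not at its end. Then some triangle $xyw$ is completed during the round. Both $xw$ and $yw$ are new in this round, since otherwise $xyw$ would have had type 1 when the round began. A round has at most $b+2$ new edges. Apply (T2), for each $w$, to the set of vertices joined to $w$ by new edges. This shows that a round with $b\geq1$ lowers the number of open edges by at most $24(b+2)\leq72b$.

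Now let $b=0$. A step of type 2 adds only one edge, so no open edge is lost. A step of type 3 occurs only when no triangle of $H$ has exactly two known edges. So each of its two new edges lies in just one known triangle, and the only open edge that can be lost is the old edge of that triangle. If the step is ordinary, it either creates two open edges and loses at most one, or creates one and loses none, according as the old edge has two light ends or one. If it is special, it loses at most one.

It follows that at most $72s$ rounds consist of a single ordinary step of type 3. At most $s$ rounds have $b\geq1$, so $a\leq73s$. The first step has type 3, so $s\geq1$.

The first edge and the $a+s$ steps counted so far account for at most $1+2(a+s)\leq149s$ edges, including all edges that meet $U$. Every other edge comes from an ordinary step of type 2, so it joins two neighbors of a heavy vertex. By (T2) there are at most $12\sum_{u\in U}\deg_H(u)\leq24\cdot149s$ such edges. Hence $m\leq25\cdot149s\leq4000s$.
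\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cores}]
We may take $np^2=3$, and by Lemma~\ref{lem:typical} we need only count typical cores. Sort the tests into four lists, according to whether they are ordinary or special and whether one or two edges are missing. By (T1), the ordinary lists have lengths $O(m\sqrt n)$ and $O(mn)$. By~\eqref{eq:heavy}, the special lists have lengths at most
\[
\eta m\sqrt n+4\sqrt n\,|E(H[U])|=O(\eta m\sqrt n)\quad\text{and}\quad m|U|+n|E(H[U])|=O(\eta mn).
\]
Given $U$, the first edge, and the positions of the steps in each list, we can replay the exploration and recover $H$. For large $n$ there are at most $(n+1)^{2m/(\eta\sqrt n)}\leq2^m$ choices of $U$. If the four lists contain $k_1,\dots,k_4$ steps, in the order above, then $m=1+k_1+2k_2+k_3+2k_4$. Also $k_3+k_4\geq\kappa m$ by Lemma~\ref{lem:special}. Using $\binom Lk\leq L^k/k!$, we find absolute constants $C$ and $A$ such that the expected number of typical cores with $m$ edges in $G(n,p)$ is at most
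\[
2^mn^2p\sum_{\substack{k_1,\dots,k_4\geq 0\\ k_3+k_4\geq\kappa m}}\frac{(Cm)^{k_1+k_2+k_3+k_4}}{k_1!\,k_2!\,k_3!\,k_4!}\,\eta^{k_3+k_4}\ \leq\ n^2p\,(A\eta^\kappa)^m.
\]
Choose $0<\delta<1$ with $A\delta^{\kappa/16}\leq1/2$. Then $A\eta^\kappa\leq1/2$ for $m\leq\delta n^{3/2}$, and $A\eta^\kappa\leq n^{-\kappa/16}/2$ for $m\leq\sqrt n$. With $M=48/\kappa$, the sum of our bounds over $M<m\leq\delta n^{3/2}$ is $o(1)$. The sum over $m\leq M$ is $O(n^{3/2-\kappa/16})$. Markov's inequality completes the proof.
\end{proof}

\section{Appearance of torsion above $c_*$}\label{sec:above}

Fix a prime $\ell$. Let $\cT$ be the class of graphs $G$ such that $H_1(\Delta(G[S]))$ has $\ell$-torsion for some $S$, and let $u(n,p)=\P[G(n,p)\in\cT]$. This probability is nondecreasing in $n$. In this section we prove:

\begin{proposition}\label{prop:above}
If $p\to0$ and $\liminf np^2>c_*$, then $u(n,p)\to1$.
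\end{proposition}

\subsection{Codes of large distance force torsion}
The next lemma is in the spirit of the theorem of Nelson and van Zwam on minors of asymptotically good codes~\cite{NvZ}. Our proof uses the multivalued Sauer--Shelah lemma of Natarajan and Haussler--Long~\cite{Nat,HL}, in the following form. Suppose that a subset of $\F_\ell^s$ has more than $\sum_{i\leq d}\binom si\binom\ell2^i$ elements. Then its projection to some $d+1$ coordinates contains a product $\prod_{i=1}^{d+1}\{a_i,b_i\}$ with $a_i\neq b_i$ for all $i$.

\begin{lemma}\label{lem:code}
For every $\gamma>0$ there is $k=k(\ell,\gamma)\geq 1$ with the following property. Let $\phi_1,\dots,\phi_R$ be linear forms on a free $\Z_{(\ell)}$-module $\Lambda$ of finite rank, and let $C\subset\F_\ell^R$ be the image of $\Lambda/\ell\Lambda$ under these forms. Suppose that $\dim C=k$ and that every nonzero element of $C$ has at least $\gamma R$ nonzero coordinates. Then some subset of the forms is linearly independent over $\Q$ but dependent modulo $\ell$.
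\end{lemma}

\begin{proof}
Suppose not. We may assume that $C$ projects isomorphically onto the first $k$ coordinates. By Nakayama's lemma there are $v_1,\dots,v_k\in\Lambda$ such that the $k\times R$ matrix $(\phi_j(v_i))$ begins with the identity matrix. Its rows reduce to a basis of $C$. By our supposition, every $k\times k$ minor is zero or a unit. Because of the identity block, the same holds for minors of every size.

Some column has at least $\gamma k$ unit entries. Keep only the corresponding rows, and scale them by units so that this column consists of ones. All minors are still zero or units. The $2\times2$ minors involving the column of ones show that, within any column, entries that are congruent modulo $\ell$ are equal.

Any two rows differ modulo $\ell$ in at least $\gamma R$ columns. So $s=\lceil2\gamma^{-1}\log k\rceil$ random columns fail to distinguish them with probability at most $k^{-2}$, and some set of at most $s$ columns distinguishes all the rows modulo $\ell$. If $k$ is large, then $\gamma k>\sum_{i\leq\ell}\binom si\binom\ell2^i$. We obtain $\ell+1$ columns and values $a_i\neq b_i$ in $\Z_{(\ell)}$ such that every element of $\prod_{i=1}^{\ell+1}\{a_i,b_i\}$ occurs in some row.

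Take a row with pattern $(a_1,\dots,a_{\ell+1})$ and, for each $i$, a row with $a_i$ in place $i$ and $b_j$ in every other place $j$. Together with the column of ones, these give a minor of size $\ell+2$. The square matrix of size $\ell+1$ with zero diagonal and ones elsewhere has determinant $\pm\ell$. So, subtracting the first row from the others, we see that our minor equals $\pm\ell\prod_i(b_i-a_i)$. This is neither zero nor a unit, a contradiction.
\end{proof}

\subsection{The code of large cycles}
Call an edge of $G$ \textbf{thin} if it lies in at most two triangles of $G$. Deleting a thin edge imposes at most one linear condition on $2$-cycles. Say that a graph $G$ on $[n]$ is \textbf{$\gamma$-good} if it is typical, its number of edges is within $n^{0.8}$ of $\binom n2p$, and it has a set $T$ of thin edges such that:
\begin{enumerate}
\item[(G1)] if the support of $z\in Z_\ell(G)$ contains an edge of $T$, then it contains at least $\gamma n^{3/2}$ of them;
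\item[(G2)] the cycles whose support avoids $T$ form a subspace of codimension at least $n$ in $Z_\ell(G)$.
\end{enumerate}

\begin{lemma}\label{lem:good}
Let $np^2\to c\in(c_*,2.8]$. For every $\epsilon>0$ there is $\gamma\in(0,1)$ such that $G\sim G(n,p)$ is $\gamma$-good with probability at least $1-\epsilon-o(1)$.
\end{lemma}

\begin{proof}
We first show that large cores have many thin edges. In a tree neighborhood, call every edge $0$-thick. Call an edge $(j+1)$-thick if it has at least two children, and in at least one of them both new edges are $j$-thick. In the Poisson tree, the root is $j$-thick with probability $\tau_j$, where
\[
\tau_0=1,\qquad\tau_{j+1}=1-\eu^{-c\tau_j^2}-c\eu^{-c}\tau_j^2.
\]
The function $\sigma(s)=(1-\eu^{-s^2})/s$ increases up to $s=1.12\ldots$ and then decreases. Its maximum is less than $0.639$, and $\sigma(0.7)<0.56$. Since $\eu^{-c}>0.06$, we get $\sigma(s)-\eu^{-c}s\leq0.597$ for all $s>0$. Taking $s=\sqrt c\,\tau_j$ gives $\tau_{j+1}\leq0.597\sqrt{2.8}\,\tau_j\leq0.999\,\tau_j$. Thus $\tau_j\to0$.

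Call an edge of $G$ \emph{bad} if its $2j$-neighborhood is not a tree, or has more than $L$ edges, or has a $j$-thick root. By Fact~\ref{fact:local}, we can fix $j$ and then $L$ so that the expected number of bad edges is at most $\epsilon\delta n^{3/2}/2$ for large $n$. With probability at least $1-\epsilon$ there are then at most $\delta n^{3/2}/2$ bad edges. Assume this.

Let $e$ be an edge of a core $H\subset G$ that is not bad. Its $j$-neighborhood contains a thin edge that belongs to $H$. Indeed, otherwise each edge of $H$ of depth less than $j$ would have at least two children, one of them a triangle of $H$, and $e$ would be $j$-thick by induction. A given edge lies in the $j$-neighborhoods of at most $L$ edges that are not bad, since these all lie in the $2j$-neighborhood of any one of them. So every large core has at least $\delta n^{3/2}/(2L)$ thin edges.

Assume also the conclusion of Proposition~\ref{prop:cores}. Let $T$ be the set of thin edges lying in no small core, and let $\gamma=\delta/(4L)$. For large $n$, every large core has at least $\gamma n^{3/2}$ edges in $T$. A support that meets $T$ contains a large core, which gives (G1). A cycle whose support avoids $T$ uses only triangles of small cores, and there are $o(n^{3/2})$ of these. But $z_\ell(G)\geq z_0(G)=\Omega(n^{3/2})$ with high probability, by Theorem~\ref{thm:kanazawa} and monotonicity of $z_0$. This gives (G2). The other conditions follow from Lemma~\ref{lem:typical} and Chebyshev's inequality.
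\end{proof}

\subsection{Deleting random edges}
Put $G_0=G$, and obtain $G_i$ by deleting a uniformly random edge from $G_{i-1}$.

\begin{lemma}\label{lem:delete}
Fix $\gamma\in(0,1)$. Uniformly over $\gamma$-good graphs $G$, the probability that $G_i\in\cT$ for some $0\leq i\leq n^{0.6}$ is at least $n^{-o(1)}$.
\end{lemma}

\begin{proof}
For each $e\in T$ that lies in a triangle, choose an oriented triangle on $e$, and let $\phi_e(z)$ be its coefficient in a $2$-cycle $z$. Put $\phi_e=0$ for all other edges. For $e\in T$, and with any coefficients, $\phi_e(z)=0$ exactly when $e$ is not in the support of $z$. For $H\subset G$, let $C(H)$ be the image of $Z_\ell(H)$ under $(\phi_e)_{e\in E(G)}$, and let $d(H)=\dim C(H)$. By (T1) and (T2), deleting an edge lowers $d$ by at most $D$, and deleting a vertex lowers it by at most $24\sqrt n$. If $d(H)>0$, then by (G1) there are at least $\gamma n^{3/2}$ edges of $H$ whose deletion lowers $d$ by exactly one.

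Let $k=k(\ell,\gamma/2)$ be as in Lemma~\ref{lem:code}. By (G2) there is a minimal vertex set $S$ with $d(G[S])\geq k$, and then $d(G[S])\leq k+24\sqrt n$. Write $d_i=d(G_i[S])$. Since $G$ has at most $n^{3/2}$ edges, each deletion lowers a positive $d_i$ by exactly one with conditional probability at least $\gamma$. So, with probability at least $1/2$, the first time at which $d_i\leq k+D$ is at most $48\sqrt n/\gamma$. At that time $d_i\geq k$. With conditional probability at least $\gamma^D=n^{-o(1)}$, we reach $d_i=k$ within $D$ more deletions.

Condition on the process up to this time, and put $H=G_i[S]$. If $H_1(\Delta(H))$ has $\ell$-torsion we are done. Otherwise the module $\Lambda$ of $2$-cycles of $H$ over $\Z_{(\ell)}$ satisfies $\Lambda/\ell\Lambda=Z_\ell(H)$. Consider the next $R=\lceil8\ell^k/\gamma^2\rceil$ deleted edges. For a nonzero element of $C(H)$, the number of these edges at which it is nonzero is hypergeometric, with mean at least $\gamma R$ and variance at most $R$. By Chebyshev's inequality, with probability at least $1/2$ all $\ell^k-1$ of these numbers are at least $\gamma R/2$.

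In that case Lemma~\ref{lem:code} gives a subset $I$ of the $R$ edges whose forms on $\Lambda$ are independent over $\Q$ and dependent modulo $\ell$. These forms are nonzero, so $I\subset T$. Therefore
\[
z_\ell(H-I)>z_\ell(H)-|I|=z_0(H)-|I|=z_0(H-I),
\]
and $H_1(\Delta(H-I))$ has $\ell$-torsion. Choose $I$ as a function of the unordered set of $R$ edges. Their order is uniform, so $I$ is deleted first with probability at least $2^{-R}$. As $R$ is constant and we have made $O(\sqrt n)$ deletions, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:above}]
Choose $c_*<c_1<c_2\leq2.8$ with $c_2<\liminf np^2$. The increments of $u(\cdot,p)$ are nonnegative and sum to at most $1$. So some integer $t\in[c_1p^{-2},c_2p^{-2}]$ has $u(t,p)-u(t-1,p)=O(1/t)$, and $u(n,p)\geq u(t,p)$. Replacing $n$ by $t$ and passing to subsequences, we may assume that
\[
np^2\to c\in(c_*,2.8]\qquad\text{and}\qquad u(n,p)-u(n-1,p)=O(1/n).
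\]
Call a vertex $x$ of a graph $H$ \emph{pivotal} if $H\in\cT$ and $H-x\notin\cT$, and let $\pi(H)$ count such vertices. For $G\sim G(n,p)$ we have $\E[\pi(G)]=n(u(n,p)-u(n-1,p))=O(1)$.

Run the deletion process from $G$. Given $|E(G)|=a$, the graph $G_i$ is uniform among graphs with $a-i$ edges, and the last deleted edge is a uniform non-edge of $G_i$. If $G_{i-1}\notin\cT$ and $G_i\in\cT$, then each end $x$ of that edge is pivotal in $G_i$, because $G_i-x=G_{i-1}-x$. Suppose that $|a-\binom n2p|\leq n^{0.8}$ and $1\leq i\leq n^{0.6}$. Then $G_i$ has at least $n^2/4$ non-edges, so
\[
\P\bigl[G_{i-1}\notin\cT,\ G_i\in\cT\bigm||E(G)|=a\bigr]\leq\frac2n\,\E\bigl[\pi(G)\bigm||E(G)|=a-i\bigr].
\]
In this range consecutive binomial probabilities have ratio $1+O(n^{-0.7})$, so $\P[|E(G)|=a]\leq2\P[|E(G)|=a-i]$ for large $n$. Summing over $a$ and $i$, and using Lemma~\ref{lem:delete}, we obtain
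\[
n^{-o(1)}\,\P[G\text{ is $\gamma$-good and }G\notin\cT]\leq n^{0.6}\cdot\frac4n\,\E[\pi(G)]=O(n^{-0.4}).
\]
By Lemma~\ref{lem:good}, $\limsup\P[G\notin\cT]\leq\epsilon$ for every $\epsilon>0$.
\end{proof}

\section{Absence of torsion below $c_*$}\label{sec:below}

Here we exclude torsion from the clique complexes of all subgraphs, induced or not.

\begin{proposition}\label{prop:below}
Fix $0<c<c_*$ and let $np^2\leq c$. With high probability, $\Delta(H)$ has torsion-free homology for every subgraph $H$ of $G(n,p)$.
\end{proposition}

The main step concerns one field at a time. In characteristic zero it follows from~\cite{Kan}, whose proof is spectral.

\begin{proposition}\label{prop:field}
Fix a field and $0<c<c_*$. The expected dimension of the space of $2$-cycles of $G(n,\sqrt{c/n})$ over this field is $o(n^{3/2})$.
\end{proposition}

We combine the Aizenman--Sims--Starr scheme~\cite{ASS} with a random pinning of variables. This strategy was developed for sparse random matrices in~\cite{ACGM,CEGHR}. The rows of our matrix are not independent, and we deal with this by pinning all edges at a random set of vertices.

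\subsection{Pinning}
Fix the field and $c$. Given a graph $G$ and a vertex set $W$, call an edge \textbf{pinned} if it meets $W$. Let $z(G,W)$ be the dimension of the space of $2$-chains whose boundary is a combination of pinned edges. This space contains all $2$-cycles. An edge $f$ is \textbf{frozen} if $\partial b-f$ is a combination of pinned edges for some $2$-chain $b$. Let $F(G,W)$ be the spanning subgraph of frozen edges. It grows with $G$ and with $W$. If it contains two edges of a triangle of $G$, then it contains the third.

Put $r=\lceil\sqrt{\log n}\rceil$ and $\theta_0=r^{-1/4}$. Choose $\theta$ uniformly in $[0,\theta_0]$, and then put each vertex in $W$ independently with probability $1-\eu^{-\theta}$. This is done independently of all graphs. Suppose that an independent set of choices puts each vertex in $W'$ with probability $q\leq1/2$. Passing from $W$ to $W\cup W'$ shifts $\theta$ by $-\log(1-q)\leq2q$. So the total variation distance between their laws satisfies
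\begin{equation}\label{eq:shift}
d_{\mathrm{TV}}(W\cup W',W)\leq2q/\theta_0.
\end{equation}

Let $g(t,q)=\E[z(G(t,q),W)]$ and $p_t=\sqrt{c/t}$. In the next three lemmas, $t=t(n)$ is an arbitrary sequence of integers in $[\sqrt n,n]$, so the error terms are uniform in $t$. We write $p=p_t$. Take $G^+\sim G(t+1,p)$ and put
\[
v=t+1,\qquad G=G^+-v,\qquad N=N_{G^+}(v),\qquad F=F(G,W).
\]
The set $N$ is independent of $(G,W)$. For $x\in[t]$, let $A_x$ be the set of $y\in N_F(x)$ for which $F$ contains a path $y=y_0,y_1,\dots,y_r$ with
\[
y_1,\dots,y_r\in N\setminus(N_G(x)\cup\{x\}).
\]
Put $J_x=|A_x\cap N|$ and $J=J_1$. Each $J_x$ has the law of $J$ and is independent of the event $x\in N$. Also $J\leq|N_G(1)\cap N|$, which is binomial with mean at most $c$. So every moment of $J$ is bounded.

\begin{lemma}\label{lem:vertex}
We have $g(t+1,p_t)-g(t,p_t)\leq tp\,\E[(J/2-1)_+]+o(\sqrt t)$.
\end{lemma}

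\begin{proof}
The difference $z(G^+,W)-z(G,W)$ is at most the number of edges of $G[N]$, whose mean is $O(\sqrt t)$. So the event $v\in W$ contributes $O(\theta_0\sqrt t)$ to its expectation.

Suppose $v\notin W$. A $2$-chain of $G^+$ has the form $v*a+b$, where $v*a$ is the cone on a $1$-chain $a$ of $G[N]$ and $b$ is a $2$-chain of $G$. Its boundary is $a-v*\partial a+\partial b$. Thus $z(G^+,W)-z(G,W)$ is the dimension of the space of those $a$ for which $\partial a$ is supported on $W$ and $a+\partial b$ is a combination of pinned edges for some $b$. If an edge $f$ occurs in such an $a$, then $f\in F(G,W\cup(N\setminus f))$, since every other edge of $G[N]$ meets $N\setminus f$. Let $Y$ count the edges $f$ of $G[N]$ that lie in $F(G,W\cup(N\setminus f))$ but not in $F$. Then
\[
z(G^+,W)-z(G,W)\leq b_1(F[N])+|W\cap N|+Y,
\]
where $b_1(F[N])$ is the cycle rank of the graph $F[N]$. We have $\E|W\cap N|=O(\theta_0\sqrt t)$. The event $f\subset N$ has probability $p^2$ and is independent of $(G,W,N\setminus f)$. So~\eqref{eq:shift} gives
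\[
\E[Y]\leq p^2\,\E\bigl[|E(F(G,W\cup N))|-|E(F)|\bigr]\leq p^2\cdot\binom t2p\cdot\frac{2p}{\theta_0}=O(1/\theta_0)=o(\sqrt t).
\]

It remains to bound $b_1(F[N])$. Let $\Gamma$ be the largest subgraph of $F[N]$ with minimum degree at least two. Then
\[
b_1(F[N])=\sum_{x\in V(\Gamma)}\bigl(\tfrac12\deg_\Gamma(x)-1\bigr)+\#\{\text{components of }\Gamma\}.
\]
Call $x\in N$ \emph{plain} if the ball of radius $r+1$ around $x$ in $G[N]$ induces an acyclic graph. If $x\in V(\Gamma)$ is plain, every edge of $\Gamma$ at $x$ extends to a path of length $r+1$ in $\Gamma$ leading away from $x$. Hence $\deg_\Gamma(x)\leq J_x$, and the component of $x$ has more than $r$ vertices. At most $|N|/r$ components contain a plain vertex.

A vertex that is not plain begins a path in $G[N]$ on $j\leq2r+3$ vertices whose last vertex has a second neighbor on the path. So the expected number of such vertices is at most $\sum_{j\leq2r+3}j(tp)^jp^j=t^{o(1)}$. The squared degrees in $G[N]$ have expected sum $O(\sqrt t)$. By Cauchy--Schwarz, the vertices that are not plain have expected total degree at most $t^{1/4+o(1)}$. Altogether,
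\[
\E[b_1(F[N])]\leq\E\Bigl[\sum_{x\in N}(J_x/2-1)_+\Bigr]+o(\sqrt t)=tp\,\E[(J/2-1)_+]+o(\sqrt t).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:edge}
We have $g(t+1,p_t)-g(t+1,p_{t+1})\geq\frac14tp\,\E[(J-1)_+]-o(\sqrt t)$.
\end{lemma}

\begin{proof}
Let $e=\{1,v\}$ and $\nabla(W)=z(G^++e,W)-z(G^+-e,W)$. Writing $\E_q$ for expectation when the edge probability is $q$, we have
\[
\frac{\partial}{\partial q}g(t+1,q)=\binom{t+1}2\E_q[\nabla(W)].
\]
Also $\binom{t+1}2(p_t-p_{t+1})=(1+o(1))tp/4$. So it suffices to show that $\E_q[\nabla(W)]\geq\E[(J-1)_+]-o(1)$ uniformly for $q\in[p_{t+1},p_t]$.

The relative entropy of $G(t+1,q)$ with respect to $G(t+1,p)$ is $O(t^2(p-q)^2/p)=O(p)$, so their total variation distance tends to $0$. Let $W'$ contain each vertex with probability $r^{-1/2}$, independently of everything else. The variable $\nabla$ is nonnegative and at most the number of common neighbors of $1$ and $v$, so its second moment is bounded. With~\eqref{eq:shift}, this gives
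\[
\E_q[\nabla(W)]=\E_p[\nabla(W\cup W')]+o(1).
\]

Before revealing $W'$, choose a path $y_0,\dots,y_r$ for each $y\in A_1\cap N$, as in the definition of $A_1$. Suppose that this path meets $W'$ at $y_i$. Then $vy_i$ is pinned, and the triangles $vy_{j-1}y_j$ show in turn that $vy_{i-1},\dots,vy_0$ are frozen for $(G^+-e,W\cup W')$. The edge $\{1,y\}$ is frozen as well. Let $J'$ be the number of such $y$. Any combination of the $J'$ triangles $[1,v,y]$ with coefficient sum zero has a boundary made of frozen edges. It can therefore be corrected by a chain of $G^+-e$ so that its boundary is pinned. Hence $\nabla(W\cup W')\geq(J'-1)_+$. Finally, $\E[J-J']\leq(1-r^{-1/2})^r\,\E[J]=o(1)$.
\end{proof}

The hypothesis $c<c_*$ enters in the next lemma.

\begin{lemma}\label{lem:sign}
We have $\limsup\E[(J-3)\mathbf 1_{J\geq2}]\leq0$.
\end{lemma}

\begin{proof}
Fix $k$ with $x_k<x_*$ in~\eqref{eq:xk}. With high probability, the $k$-neighborhood of $e=\{1,v\}$ in $G^++e$ is a tree and has no vertex in $W$. Assume this. Call every edge of the tree $0$-alive, and call an edge $(j+1)$-alive if it has a child whose two new edges are $j$-alive. Let $J^*$ count the children of $e$ whose two new edges are $(k-1)$-alive. By Fact~\ref{fact:local}, $J^*$ converges in law to a Poisson variable with mean $x_k$.

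We claim that $J\leq J^*$. First let $f\in F$ be an edge of depth $j\geq1$ whose parent contains $v$, and let $b$ be a $2$-chain of $G$ witnessing that $f$ is frozen. Some triangle of $b$ contains $f$. It is not the parent, so it is a child if $j<k$. The two new edges of this child do not occur in $\partial b$, so each lies in another triangle of $b$, and so on. Thus $f$ is $(k-j)$-alive.

Now take $y\in A_1\cap N$ with its path $y_0,\dots,y_r$, and put $y_{-1}=1$. For large $n$ we have $r\geq k$, and the triangles $vy_{i-1}y_i$ with $0\leq i<k$ form a descending chain in the tree. Each edge $y_{i-1}y_i$ is $(k-i-1)$-alive by the previous paragraph. By downward induction on $i$, so is $vy_i$. The case $i=0$ proves the claim.

Given $G$, $W$ and $N\setminus N_G(1)$, the set $A_1$ is determined and $J$ is binomial with parameters $|A_1|$ and $p$. Since $\E[p|A_1|]\leq c$, every subsequence has a further subsequence along which $p|A_1|$ converges in law, say to $\xi$. Along it, $J$ converges in law to a Poisson variable with random mean $\xi$. By the claim, this limit is stochastically dominated by a Poisson variable with mean $x_k$. Comparing factorial moments gives $\E[\xi^j]\leq x_k^j$ for all $j$, so $\xi\leq x_k<x_*$ almost surely. As $J$ has bounded second moment, $\E[(J-3)\mathbf 1_{J\geq2}]\to\E[\psi(\xi)]\leq0$.
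\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
For nonnegative integers $J$ we have
\[
(J/2-1)_+-\tfrac14(J-1)_+=\tfrac14(J-3)\mathbf 1_{J\geq2}.
\]
So Lemmas~\ref{lem:vertex}--\ref{lem:sign} give $g(t+1,p_{t+1})-g(t,p_t)\leq o(\sqrt t)$, uniformly for $\sqrt n\leq t\leq n$. At $t=\lceil\sqrt n\rceil$, the value $g(t,p_t)$ is at most the expected number of triangles, which is $O(n^{3/4})$. Summing over $t$ gives $g(n,p_n)=o(n^{3/2})$.
\end{proof}

\subsection{All primes at once}
Bounds like~\eqref{eq:hadamard} were used to pass from fields to $\Z$ in~\cite{HKP,LuP}. Here the bound shows that large primes contribute little in total.

\begin{lemma}\label{lem:allprimes}
Let $0<c<c_*$, $p=\sqrt{c/n}$ and $G\sim G(n,p)$. The expected number of edges of $G$ that lie in the support of a $2$-cycle over $\F_\ell$ for some prime $\ell$ is $o(n^{3/2})$.
\end{lemma}

\begin{proof}
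Call a pair $e$ of vertices \emph{closing} if $z_\ell(G+e)>z_\ell(G-e)$ for some prime $\ell$, and choose one such prime $\ell(e)$. We must count the closing edges of $G$. Fix $c<c'<c_*$, let $p'=\sqrt{c'/n}$, and take $G\subset G'\sim G(n,p')$ in the usual coupling. Let $S$ be the set of closing pairs in $E(G')\setminus E(G)$. Whether $e$ is closing depends only on $G-e$, so the expectation we want equals $\frac p{p'-p}\E|S|=O(\E|S|)$.

Choose a maximal $S'\subset S$ with $z_0(G+S')=z_0(G)$. Each $e\in S\setminus S'$ lies in the support of a rational $2$-cycle of $G+S'+e$. These cycles are independent, so $|S\setminus S'|\leq z_0(G')$. Let $s_\ell$ count the $e\in S'$ with $\ell(e)=\ell$. Each such $e$ lies in the support of a $2$-cycle of $G+e$ over $\F_\ell$, and these cycles are independent modulo $Z_\ell(G)$. Therefore
\[
z_\ell(G+S')\geq z_\ell(G)+s_\ell\geq z_0(G+S')+s_\ell.
\]
It follows that $s_\ell\leq z_\ell(G')$ and, by~\eqref{eq:hadamard}, that $\sum_\ell s_\ell\log\ell\leq f_2(G')$. For every fixed $L\geq2$ we get
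\[
|S|\leq z_0(G')+\sum_{\ell\leq L}z_\ell(G')+\frac{f_2(G')}{\log L}.
\]
By Proposition~\ref{prop:field}, $\limsup\E|S|/n^{3/2}=O(1/\log L)$. Now let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:below}]
The conclusion passes to subgraphs, so we may take $np^2=c$. With high probability, $G\sim G(n,p)$ satisfies the conclusion of Proposition~\ref{prop:cores}, and has fewer than $\delta n^{3/2}$ edges of the kind counted in Lemma~\ref{lem:allprimes}. By the first moment method, we may also assume that every subgraph $H$ with at most $M$ edges has $|E(H)|\leq2|V(H)|$.

Suppose that $H\subset G$ is a minimal subgraph such that $H_i(\Delta(H))$ has torsion for some $i\geq1$. Deleting an edge that lies in no triangle does not change the torsion. Deleting an edge that lies in exactly one triangle is a collapse. Moreover, $\partial_{i+1}$ splits as a direct sum over the classes of edges joined by chains of triangles. By minimality, $H$ is a core.

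Suppose that $H$ is small. A flag complex on at most four vertices is either a $4$-cycle or has contractible components. If the link of a vertex has contractible components, then by Mayer--Vietoris deleting that vertex does not change the torsion. So each vertex of $H$ either has degree at least five or has a $4$-cycle as its link. Since $|E(H)|\leq2|V(H)|$, all links are $4$-cycles. Then $\Delta(H)$ is a closed connected surface with Euler characteristic $|V(H)|/3>1$. It is a sphere, which has no torsion.

So $H$ is large. If $i\geq2$, then by minimality every edge of $H$ lies in a copy of $K_4$. These copies are small cores, and there are too few of them to cover $H$. If $i=1$, then some $2$-cycle of $H$ over some $\F_\ell$ has no integral lift in $H$. It has no integral lift in its own support either, so by minimality its support is $H$. This contradicts our bound on the number of edges in such supports.
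\end{proof}

\section{Torsion when $p$ is close to $1$}\label{sec:dense}

Put $q=1-p$ and $\lambda=(nq-1)n^{1/3}$. The complex $\Delta(n,p)$ has the law of $\Ind(G(n,q))$, where $\Ind(H)$ is the complex of independent sets of $H$. This section locates the upper threshold.

\begin{proposition}\label{prop:dense}
Let $\Delta\sim\Delta(n,p)$ and fix a prime $\ell$.
\begin{enumerate}
\item If $\lambda\to-\infty$, then with high probability every induced subcomplex of $\Delta$ has torsion-free homology.
\item If $q\to0$ and $\lambda\to\infty$, then with high probability some induced subcomplex of $\Delta$ has $\ell$-torsion in its homology.
\end{enumerate}
\end{proposition}

We use the following known facts about the phase transition.

\begin{theorem}\label{thm:transition}
Write $nq=1+\rho$, so that $\lambda=\rho n^{1/3}$, and let $\mathcal C$ be the largest component of $G(n,q)$.
\begin{enumerate}
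\item[(a)] If $\lambda\to-\infty$, then with high probability each component contains at most one cycle~\cite[Chapter~5]{JLR}.
\item[(b)] If $\lambda\to\infty$ and $\rho\to0$, then with high probability $\mathcal C$ has a complete minor of order $\Omega(\lambda^{3/2})$~\cite[Corollary~2 and \S2]{FKO}.
\item[(c)] Let $\lambda\to\infty$ and $\rho=o(n^{-1/4})$. Form $\widetilde{\mathcal C}$ from a random cubic multigraph $\mathcal K$ on $2\lfloor Z\rfloor$ vertices, where $Z$ is normal with mean $\frac23\rho^3n$ and variance $\rho^3n$. Replace its edges by paths of independent geometric lengths with mean $1/\rho$, and attach an independent Poisson$(1-\rho)$ Galton--Watson tree to each vertex. Then any sequence of graph properties whose probability tends to $0$ for $\widetilde{\mathcal C}$ also has probability tending to $0$ for $\mathcal C$~\cite[Theorem~1]{DKLP}.
\end{enumerate}
\end{theorem}

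The next lemma is an instance of Barmak's star cluster argument~\cite{Bar}. The special case that subdivides an edge is due to Csorba~\cite{Cso}. We write $\st(x)$ for the closed star of $x$ in an independence complex. It is a cone, consisting of the independent sets that contain no neighbor of $x$.

\begin{lemma}\label{lem:split}
Let $v$ be a vertex of $H$, and write $N_H(v)=N_1\sqcup N_2$. Form $H'$ by replacing $v$ with a path $v_1,a,b,v_2$ and joining $v_i$ to $N_i$. Then $\Ind(H')$ is homotopy equivalent to the suspension of $\Ind(H)$.
\end{lemma}

\begin{proof}
We have $\Ind(H')=\st(a)\cup Y$, where $Y=\st(v_1)\cup\st(b)$. The complex $Y$ is contractible, because $\st(v_1)\cap\st(b)$ is a cone with apex $b$. So $\Ind(H')$ is homotopy equivalent to the suspension of $\st(a)\cap Y$. This intersection consists of the independent sets of $H'-\{v_1,a,b\}$ that avoid $N_1$ or avoid $v_2$. Renaming $v_2$ as $v$ identifies it with $\Ind(H)$.
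\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
(1) By Theorem~\ref{thm:transition}(a), it is enough to show that $\Ind(H)$ has torsion-free homology whenever each component of $H$ has at most one cycle. We use induction on the number of vertices. Disjoint unions of graphs give joins of complexes, so by the K\"unneth formula we may assume that $H$ is connected. The case of at most one vertex is clear. If $H$ has a leaf $x$ with neighbor $y$, then $\Ind(H)=\st(x)\cup\st(y)$ is homotopy equivalent to the suspension of $\Ind(H-y-N_H(y))$. Otherwise $H$ is a cycle, and Lemma~\ref{lem:split} reduces us to lengths $3$, $4$ and $5$. These give three points, two disjoint edges and a circle.

(2) Start from a graph whose independence complex has $\ell$-torsion, such as the complement of the graph of the flag complex in~\cite[Theorem~3.1]{BEY}. Apply Lemma~\ref{lem:split} repeatedly with $|N_1|=2$ at vertices of degree at least four. We obtain a graph $B$ of maximum degree at most three such that $\Ind(B)$ has $\ell$-torsion. With $|N_2|=1$, the lemma lengthens an edge by three. So it suffices to find in $G(n,q)$ an induced subdivision of $B$ in which each edge becomes a path of length $1$ modulo $3$. Call such a subdivision \emph{suitable}.

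We may replace $n$ by the least $t$ with $(tq-1)t^{1/3}\geq\min\{\lambda,\log(1/q)\}$, since $t\leq n$. After this, $\lambda\to\infty$ and $\lambda=O(\log n)$, so parts (b) and (c) of Theorem~\ref{thm:transition} apply. Put $s=\lfloor\lambda\rfloor$. It now suffices to show that, with probability tending to $0$, the graph $\widetilde{\mathcal C}$ has a $K_s$ minor but no suitable subdivision.

If $\widetilde{\mathcal C}$ has a $K_s$ minor with $s\geq4$, then so does $\mathcal K$. A minor of maximum degree at most three is a topological minor, so $\mathcal K$ contains $\lfloor s/|V(B)|\rfloor$ disjoint subdivisions of $B$. Choose these before revealing the path lengths. The lengths are independent and asymptotically uniform modulo $3$. So for large $n$ each chosen copy, independently, receives the right residues with probability at least $4^{-|E(B)|}$. The probability that none does tends to $0$. Finally, the expected number of paths of length one is $O(\rho^4n)=o(1)$. When there are none, every chosen copy gives an induced subgraph of $\widetilde{\mathcal C}$.
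\end{proof}

\section{Torsion in the Betti table of $\Delta$}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:hochster}, both parts are statements about the homology of induced subcomplexes.

In (1), the upper bound on $p$ says that $\lambda\geq\omega$. It suffices to argue along subsequences on which $p$ converges. If $p\to0$, apply Proposition~\ref{prop:above}. If $p\to1$, apply Proposition~\ref{prop:dense}(2). If the limit lies in $(0,1)$, split the vertices into blocks, each the size of a fixed flag complex with $\ell$-torsion. The blocks independently induce that complex with probability bounded away from $0$, so with high probability one of them does.

Part (2) follows from Propositions~\ref{prop:below} and~\ref{prop:dense}(1), since Betti numbers depend on the field only through its characteristic.
\end{proof}

\section{Further Questions}\label{sec:questions}

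Theorem~\ref{thm:main} does not cover the two critical windows, where $np^2\to c_*$ or $\lambda$ is bounded.

\begin{question}
How wide is the window around $np^2=c_*$? What is the limiting probability of $\ell$-torsion inside each window?
\end{question}

The torsion found in \S\ref{sec:above} lies in $H_1$, and so it is visible in the second row of the Betti table of the Stanley--Reisner ring. The later rows are raised in~\cite[Remark~6.2]{BEY}.

\begin{question}
For $d\geq3$, does torsion in $H_{d-1}$ of induced subcomplexes first appear when $np^d$ reaches the $d$-dimensional Linial--Peled constant?
\end{question}

Part (2) of Theorem~\ref{thm:main} covers all primes together, while part (1) treats any fixed finite set of primes.

\begin{question}
For $np^2=c>c_*$, how large is the least prime $\ell$ for which the Betti table has no $\ell$-torsion?
\end{question}

\end{document}
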